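# Updating Compact Routing Tables: Tight Bounds on Memory, Churn and Renumbering

Claude

*Autonomous unpublished manuscript*

## Abstract

Routing tables can be made very small as long as the network stands still. The cost of keeping them correct while links come and go is a long-standing open problem of routing scalability. We determine this cost, up to a factor $n^{\varepsilon}$, for routing with constant stretch in arbitrary networks of $n$ routers. If tables hold $s$ words and $\rho$ routers may change address per link event, then the optimal number of words sent to routers per event is

$$\max\Big\{\sqrt{\frac{n}{1+\rho}},\ \frac{n}{s(1+\rho)^2}\Big\}.$$

With permanent addresses the cost is thus $\sqrt n$ at best, and it grows to $n/s$ when tables are smaller than $\sqrt n$. If renumbering is allowed and charged like any other update, the cost is $n^{1/3}$. First, we prove the lower bound, which is unconditional and holds for any encoding of tables, updates and addresses. Then we give a deterministic scheme that attains it for all $s$ and $\rho$. On networks of small diameter, $1/2$ and $1/3$ are also the exact exponents of the message complexity of distributed routing.

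## 1. Introduction

A forwarding table has two costs: the memory it occupies and the work needed to keep it current. For a single router the two are hardly in conflict. Rétvári, Tapolcai, Kőrösi, Majdán and Heszberger [1] showed that an IP forwarding table can be stored in space close to its entropy while lookups and updates remain fast. They asked about the ultimate limit of such reductions, and proposed to pursue the question at the level of the routing architecture.

At that level the tables are no longer given. The designer chooses the addresses, the routes and the contents of every table. The theory of *compact routing* shows how much this freedom is worth. On every static network, tables of $n^\varepsilon$ words suffice for routes at most a constant times longer than shortest paths [5, 6]. This remains true if addresses are fixed in advance and say nothing about the topology [7, 8].

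These schemes are computed once, for one graph. A single link failure may invalidate all of their tables.

### 1.1 Routing Scalability

The Internet's scaling problem involves table size, update traffic (*churn*) and the reluctance of networks to change their addresses (*renumbering*) [2]. The link between them is known informally as Rekhter's law, which says that either addresses follow the topology or the topology follows the addresses.

Krioukov and claffy [3] called the construction of compact schemes with rigorous bounds on update cost "the most vital open problem" of the area. Afek, Gafni and Ricklin [9] had shown that linearly many hop-by-hop messages per change are needed on some networks. Krioukov, claffy, Fall and Brady [4] later argued that the cost cannot be sublinear even on Internet-like topologies.

Two questions remained. Can any scheme for general networks combine small tables, constant stretch and sublinear churn? If so, how low can the churn go, and what does renumbering buy?

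### 1.2 Our Contributions

We answer both questions. Put

$$\Phi(n,s,\rho)=\max\Big\{\sqrt{n/R},\ \frac{n}{sR^2}\Big\},\qquad R=1+\rho .$$

Our first result is that every scheme with stretch $S$, tables of $s$ words and $\rho$ address changes per event has churn $\Omega(\Phi/(S\log n)^2)$. The bound counts information, so no compression of tables or updates can evade it.

Our second result is a deterministic scheme with constant stretch, tables of $O(sn^\varepsilon)$ words and churn $O(\Phi n^\varepsilon)$. To our knowledge, it is the first scheme for general, fully dynamic networks with constant stretch, sublinear tables and sublinear churn. Table 1 lists the main cases.

| Addresses | Table size | Optimal churn |
|---|---|---|
| permanent | $\sqrt n$ or more | $\sqrt n$ |
| permanent | $s\le\sqrt n$ | $n/s$ |
| each change charged as churn | any | $n^{1/3}$ |
| changed free of charge | any | $1$ |

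*Table 1: Amortized churn per link event, up to factors $n^\varepsilon$ in churn and table size.*

The results concern worst-case event sequences and amortized cost. The stretch of our scheme is a large constant, and the tables are computed by a logically centralized controller. We establish the exponents and do not propose a protocol for deployment.

### 1.3 Structure of the Paper

Section 2 defines the model and states the bounds. Section 3 builds a hierarchy of tunnels that is cheap to maintain, and Section 4 turns it into the optimal scheme. Section 5 discusses earlier work and Section 6 concludes. The proofs of the lower bound and of the message bounds are in the Appendix.

## 2. Routing Schemes and Churn Bounds

The network has $n$ routers named $1,\dots,n$. Links are undirected and have integer weights between $1$ and $n^{O(1)}$. We write $d(u,v)$ for the current distance. The network starts without links and changes by *events*, each of which inserts or deletes one link. A *word* is $\lceil\log_2 n\rceil$ bits.

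Every router has a *table* and an *address*. A *controller* sees the events as they happen. After each event it may send words to routers and give routers new addresses. A table changes only when its router receives a word, and the new table is a function of the old table and that word.

A packet for $v$ starts with the current address of $v$ as its header. A router chooses the outgoing link and the new header from its name, its table, its current links and the header. Packets travel between events and do not modify tables. As usual in labeled routing, how the sender learns the address is outside the model.

**Definition 1.** A scheme has *stretch* $S$ if a packet from $u$ reaches $v$ within length $S\cdot d(u,v)$ whenever $d(u,v)<\infty$. It has *table size* $s$ if every table fits in $s$ words. It has *churn* $c$ and *renumbering rate* $\rho$ if every sequence of $T$ events causes at most $cT+c_0$ words to be sent and at most $\rho T+c_0$ address changes. The start-up cost $c_0$ may depend on $n$ but not on $T$. We take $s,c\ge1$.

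A *randomized* scheme has a random string shared by the controller and all routers. For every fixed event sequence, it must meet the bounds on churn and renumbering in expectation, and deliver each packet within the stretch with probability at least $1/2$.

### 2.1 Information-theoretic Limit

The model favors the scheme. Every word reaches its recipient at unit cost, and a single word may trigger any recomputation of a table.

**Theorem 1.** *Every scheme with stretch $S$, table size $s$, churn $c$ and renumbering rate $\rho=R-1$ satisfies*

$$R\cdot c\cdot\min\{c,\,sR\}=\Omega\Big(\frac{n}{(S\log n)^2}\Big).$$

*In particular, $c=\Omega(\Phi(n,s,\rho)/(S\log n)^2)$. This holds for randomized schemes with unbounded headers and addresses, and for unweighted networks that, after start-up, remain connected with diameter $O(S)$.*

The proof is in the Appendix. The idea is to group routers into *sites* of about $R$ routers, so that a site is too large to be renumbered when it moves. The sites are scattered at random among $N$ *areas*, about $M$ to an area. Then $O(S)$ random areas are linked together, and a packet must find the one that holds its destination.

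The scheme can prepare for this in two ways. It can describe an area to its new neighbors when they are linked, which needs $c\gtrsim M$. Or it can tell areas about each other in advance. An area receives about $cM$ words during the scattering and stores about $sRM$, so this needs $\min\{c,sR\}\gtrsim N$. As $n\approx RMN$, the bound follows.

### 2.2 Matching Bounds

**Theorem 2.** *For every fixed $\varepsilon\in(0,1)$, every $s\ge1$ and every $0\le\rho\le n-1$, there is a deterministic scheme with*

- *stretch $2^{O(\varepsilon^{-3}\log(2/\varepsilon))}$,*
- *table size $O(sn^{\varepsilon})$,*
- *renumbering rate at most $\rho$, and*
- *churn $O(\Phi(n,s,\rho)\,n^{\varepsilon})$.*

*Addresses and headers have $O(\log^2n)$ bits, and the controller runs in polynomial time. If $\rho=0$, the address of a router is its name.*

Table 1 follows by taking $\rho=0$, $\rho=n^{1/3}$ and $\rho=n-1$. For the lower bound in its third row, note that $\rho\le c$ gives $c^3=\Omega(n/(S\log n)^2)$.

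When the diameter is small, the exponents do not change if control traffic has to cross the network itself.

**Corollary 1.** *Consider message-driven distributed protocols on networks that, after start-up, remain connected with hop diameter $n^{o(1)}$. Assume that each event is handled before the next occurs, and count every word that crosses a link.*

1. *Stretch $n^{o(1)}$ requires $n^{1/2-o(1)}$ words per event with permanent addresses, and $n^{1/3-o(1)}$ if routers may change their addresses.*
2. *For every fixed $\varepsilon>0$, constant stretch is achieved with $O(n^{1/2+\varepsilon})$ and $O(n^{1/3+\varepsilon})$ words per event, respectively. One router needs polynomial control-plane memory.*

The proof is in the Appendix.

## 3. A Dynamic Tunnel Hierarchy

Fix an integer $Q\ge2$, and put $L=Q^2$ and $b=\lceil n^{1/L}\rceil$. In Sections 3 and 4, the $O(\cdot)$ notation hides factors that depend on $Q$, except in exponents. A quantity is *small* if it is $O(n^{C/Q})$ for an absolute constant $C$. All costs per event are amortized.

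We use one published result, the sparse covers of Awerbuch and Peleg [11].

**Lemma 1** ([11]). *Given a graph with positive link lengths, a radius $r$ and an integer $k\ge1$, one can find in polynomial time a family of connected vertex sets, called clusters, with the following properties. Every vertex $x$ has a home cluster that contains the ball of radius $r$ around $x$. Every cluster has a spanning tree of radius at most $(2k-1)r$. Every vertex lies in at most $2kn^{1/k}$ clusters.*

We take $k=L^2$ and $\chi=\lceil 2kn^{1/k}\rceil$, so that $\chi^{L+1}=O(n^{2/L})$.

### 3.1 Construction

The input is a radius $r_0$ and a changing multigraph $H$ on the routers, with positive lengths and initially without links. The hierarchy has levels $j=0,\dots,L$. Level $j$ has radius $r_j=(1+8kL)^jr_0$, period $p_j=b^{L-j}$, and a set $A_j$ of *active* routers. The set $A_0$ contains all routers.

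Level $j$ is rebuilt at the start, and after every event whose serial number is divisible by $p_j$. An event is first applied to the levels that it does not rebuild, in increasing order. The other levels are then rebuilt, also in increasing order.

**Rebuilding level $j$.** Discard its clusters and tunnels, empty $A_{j+1}$ if $j<L$, and apply Lemma 1 to the current $H$ with radius $r_j$. The routers now in $A_j$ are called *old*, and those that join it before the next rebuild are *new*. The old routers in a cluster are its *members*.

List the members of each cluster in a depth-first preorder of its spanning tree. Cut the list into consecutive blocks of $b$, the last possibly shorter. In each block, make the first member the parent of the others. Join it to each of them by a *tunnel*, namely the path between them in the spanning tree. Repeat with the list of first members.

After at most $L$ repetitions one member is left, the *root*. The resulting *member tree* has depth at most $L$. Every member is an end of at most $bL$ of its tunnels, and every tunnel has length at most $4kr_j$.

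Every link lies in at most $2bL$ tunnels of the member tree. Indeed, the members below a link form an interval of the list, and in each repetition at most two blocks straddle the ends of this interval.

**Applying an event to level $j$.** A tunnel *breaks*, and is removed, when one of its links is deleted. The event *touches* the two ends of its link, and every router that has just joined $A_j$. A cluster that contains a touched router is *dirty* until the next rebuild, and other clusters are *clean*. We add to $A_{j+1}$:

- every touched router;
- the root, if there is one, of every cluster containing a touched router;
- the lower end of every tunnel of level $j$ that has just broken.

To *climb* a cluster from a member is to follow tunnels towards the root for as long as they exist. The rules give the following invariant.

> **(P)** A climb in a clean cluster ends at its root. A climb in a dirty cluster of level $j$ ends in $A_{j+1}$. Every new router of level $j$ is in $A_{j+1}$.

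Level $L$ is rebuilt after every event, so it has no dirty clusters and no new routers.

### 3.2 Lookup

The *home step* of a router at level $j$ is to climb its home cluster if it is old, and to stay in place otherwise. The *home walk* of $x$ takes the home step at every level. We write $x=x_0,x_1,\dots,x_{L+1}$ for the routers reached, and call $x_{L+1}$ the *hub* of $x$.

The *follower walk* of $y$ behind $x$ starts at $y_0=y$. If $x_j$ is old and $y_j$ is a member of the home cluster of $x_j$, then $y_j$ climbs that cluster. Otherwise $y_j$ takes its own home step. In both cases $y_{j+1}$ is the router reached.

**Lemma 2.** *If $d_H(x,y)\le r_0$, then the follower walk of $y$ behind $x$ ends at the hub of $x$.*

*Proof.* We show by induction that either $x_j=y_j$, or both routers are in $A_j$ and $d_H(x_j,y_j)\le r_j$. This holds for $j=0$. If $x_j=y_j$, both walks take the same step. So assume the second alternative. Each walk moves by at most $4kLr_j$ along existing links, so the distance bound holds at level $j+1$.

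Suppose that some router $w$ is old and its home cluster is clean. Then no link at a router of that cluster has changed since the rebuild. Hence the ball of radius $r_j$ around $w$ is the same as it was then, and lies in the cluster. Moreover, every active router of the cluster is a member, since a new router would have made it dirty.

If both walks climb the home cluster of $x_j$, then by (P) they both reach its root or they both end in $A_{j+1}$.

Otherwise, $x_j$ is new or its home cluster is dirty, because in the remaining case the observation would make $y_j$ a member of that cluster. So $x_{j+1}\in A_{j+1}$.

Suppose in this case that $y_j$ were old with a clean home cluster. By the observation, $x_j$ would be old and would have been within distance $r_j$ of $y_j$ at the rebuild. Then $y_j$ would be a member of the home cluster of $x_j$, which we have excluded. So $y_j$ is new or its home cluster is dirty, and $y_{j+1}\in A_{j+1}$.

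At level $L$ only the climb of a common clean cluster can occur. Therefore $x_{L+1}=y_{L+1}$. ∎

An *ascent* is any walk that, at levels $0,\dots,L$ in turn, either stays in place or goes up some tunnels of one member tree. Home walks, follower walks and their initial segments are ascents. An ascent has at most $\eta=L(L+1)$ tunnels, and its length is at most $\alpha r_0$, where $\alpha=(1+8kL)^{L+1}$.

### 3.3 Update

**Lemma 3.** *Each of the following is $O(n^{4/L})$:*

- *the number of tunnels and memberships created or removed per event;*
- *the number of tunnels that end at a given router or use a given link;*
- *the number of memberships of a router, and the number of ascents from it.*

*Proof.* Let $a_j$ be the largest number of routers that join $A_j$ in one event. An event touches at most $a_j+2$ routers at level $j$ and breaks at most $2bL\chi$ tunnels there. Hence $a_0=0$ and

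$$a_{j+1}\le(a_j+2)(\chi+1)+2bL\chi ,$$

which gives $a_j=O(b\chi^j)$.

For $j\ge1$, the set $A_j$ was emptied at most $bp_j$ events ago, so $|A_j|=O(b^2\chi^Lp_j)$. Also $|A_0|=n\le p_0$. A rebuild creates at most $\chi|A_j|$ memberships and at most as many tunnels. This is $O(b^2\chi^{L+1})=O(n^{4/L})$ for each event of the period. Removals are charged to creations, or to the first period for the initial memberships.

A router lies in at most $\chi$ clusters per level, which bounds its memberships and gives the second item. Finally, an ascent has at most $1+\chi L$ choices at each level. ∎

### 3.4 Short Tunnels

A tunnel may have too many hops to be installed cheaply. We solve this by running the hierarchy on its own tunnels. A *scale* is a power of two between $1$ and a sufficiently large polynomial in $n$.

**Lemma 4.** *There is a constant $\beta=2^{O(Q^3\log Q)}$ such that the controller can maintain, for every scale $r$, a hierarchy whose tunnels are walks in the network and which has the following properties.*

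1. *If $d(x,y)\le r$, the follower walk of $y$ behind $x$ ends at the hub of $x$.*
2. *Every ascent has length at most $\beta r$ in the network. Given its identifier, a packet can traverse a tunnel in either direction using $O(1)$ header words.*
3. *Every router has a small number of memberships, incident tunnels and ascents. A small number of tunnels and memberships change per event.*
4. *Storing the memberships and tunnels takes small tables and small churn.*

*Proof.* We define multigraphs $G_0,\dots,G_Q$, where $G_0$ is the network. A link of $G_i$ stands for a walk in the network, and its weight is the length of that walk. Put $h_0=1$, and $h_i=h=\lceil4\eta n^{1/Q}\rceil$ for $i\ge1$.

In *round* $i=0,\dots,Q$ we run one hierarchy on $G_i$ for every scale $r$. It uses $r_0=2r$, and gives a link of weight $w$ the length $w+r/h_i$. The links of $G_{i+1}$ are all the current tunnels of round $i$. Changes to $G_{i+1}$ are passed to the next round one at a time, as its events. An ascent of round $i$ at scale $r$ has weight at most $2\alpha r$, and each of its tunnels has at most $2\alpha h_i$ links of $G_i$.

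Consider a walk in $G_i$ with at most $h_i$ links and weight $w$. Let $r$ be the scale with $w\le r<2w$. The modified length of the walk is at most $2r$. By Lemma 2, its ends are joined in $G_{i+1}$ by at most $2\eta$ links of total weight at most $8\alpha w$.

Cutting a longer walk into pieces, we can replace any walk of $m$ links in $G_i$ by one of at most $2\eta\lceil m/h_i\rceil$ links in $G_{i+1}$, at most $8\alpha$ times heavier. For $i\ge1$, this number of links is at most $\max\{2\eta,\,m/n^{1/Q}\}$.

A shortest path from $x$ to $y$ therefore yields a walk of at most $2\eta n$ links in $G_1$. In $G_Q$ it yields a walk of at most $h$ links and weight at most $(8\alpha)^Qd(x,y)$. For scale $r$ we output the hierarchy of round $Q$ at the first scale that is at least $(8\alpha)^Qr$. This gives item 1, and the length bound with $\beta=4\alpha(8\alpha)^Q$.

By Lemma 3, each round multiplies the number of events by $O(n^{4/L}\log n)$. Over $Q+1$ rounds the factor is small, because $L=Q^2$. This gives item 3.

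A tunnel of round $0$ has $O(1)$ links. Its two ends store them, and the packet carries them as a source route.

A tunnel of round $i\ge1$ is a path of $O(h)$ links in $G_i$. Every router on this path stores the identifier of the tunnel and the adjacent links of the path. Installing or removing the tunnel thus costs $O(h)$ words. For $i\ge1$ the degrees of $G_i$ are small, and each link lies in a small number of tunnels. So every router stores a small number of entries.

The packet carries a stack with one tunnel identifier and direction for each round. Finally, each router stores its memberships, which of them are home clusters, and its parent tunnels. This proves items 2 and 4. ∎

## 4. Attaining the Bound

With Lemma 4, a packet can reach $v$ once it knows the home walk of $v$. We cannot use this walk as an address, since one event may change it for almost all routers. So we put only its beginning into the address. The rest is replicated in the network, and the packet fetches it from a nearby copy.

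### 4.1 Directories

**Lemma 5.** *Let $Y$ be a set of routers, each with a given ascent of scale $r$ that ends at a router $z$. A dictionary with at most $\lambda|Y|$ items of $O(1)$ words, where $\lambda$ is a positive integer, can be stored using $O(\lambda+b)$ words at each router of $Y$ and $O(1)$ words at $z$. A packet at $z$ can look up a key and return to $z$ within length $O(r)$. Building the dictionary costs $O(1)$ words per item, and changing the value of an item costs $O(1)$ words.*

*Proof.* Sort the items and hand them out in runs of $\lambda$, using only as many routers as needed. Arrange these routers in a $b$-ary search tree of depth at most $L$. A pointer to a router is its ascent, which takes $O(1)$ words, and $z$ holds the pointer to the top of the tree. The packet visits the routers on the search path, and returns to $z$ after each. ∎

We call this structure a *directory* at $z$. Its first use is anycast.

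**Lemma 6.** *Suppose that each router holds a small number of colors from a palette of size $K$, and that a small number of colors are gained or lost per event. With small tables, and churn $K$ times a small factor, the following search can be supported. Given a color and a scale $r$, a packet at $u$ travels length $O(r)$ and returns to $u$. If some router within distance $r$ of $u$ holds the color, the packet obtains a route of length $O(r)$ and $O(1)$ tunnels to a router holding it.*

*Proof.* Fix a scale and a router $z$. For every color held by a router with an ascent to $z$, choose one such router and one such ascent. Store the map from colors to ascents in a directory at $z$, on the chosen routers.

The directory has at most $K$ items, and a small $\lambda$ suffices. A router has a small number of ascents, so it takes part in a small number of directories. Hence the tables are small.

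We rebuild the directory whenever an ascent to $z$ appears or disappears, or the colors at its start change. If a tunnel is the cause, then $z$ is the end of an old or new ascent from the upper end of that tunnel. If a color is the cause, then $z$ is the end of an ascent from the recolored router. So a small number of directories are rebuilt per event, each at cost $O(K)$.

The packet takes the home walk of $u$, looks up the color at the hub, and walks back. If $y$ holds the color and $d(u,y)\le r$, then the follower walk of $y$ behind $u$ is an ascent to this hub. So the color is in the directory. ∎

### 4.2 Construction and Forwarding

**Locators.** Fix a scale. We describe home walks by *positions*. There is a position $(x,j)$ for every router $x$ and every $0\le j\le L+1$. There is also a position $(x,j,C)$ for every member $x$ of a cluster $C$ of level $j$. These positions are *hosted* by $x$. Their successors are as follows.

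- For $j\le L$, the successor of $(x,j)$ is $(x,j,C)$ if $x$ is old at level $j$ and has home cluster $C$. Otherwise it is $(x,j+1)$.
- The successor of $(x,j,C)$ is $(x',j,C)$ if $x$ has an unbroken tunnel to its parent $x'$ in $C$. Otherwise it is $(x,j+1)$.
- The position $(x,L+1)$ has no successor.

The *record* of a position names its successor and the tunnel leading there, if any. By Lemma 4, a small number of records change per event, counting those created or removed.

The *locator* of $v$ is the chain of positions and records that starts at $(v,0)$. It has at most $\gamma=(L+1)(L+2)+1$ positions. Given the locator, a packet can take the follower walk behind $v$, and it can descend from the hub of $v$ to $v$.

**Addresses.** Fix an integer $\theta$ with $1\le\theta\le n$. The *clients* of a position are the routers whose locators contain it. A position is *heavy* if it has at least $\theta$ clients, and *light* otherwise. The successor of a heavy position is heavy.

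There are at most $\gamma n/\theta$ heavy positions. Each is given a distinct *number* between $1$ and $\gamma\lceil n/\theta\rceil$, and keeps it for as long as it stays heavy. If $\theta=1$, the position $(v,0)$ is always heavy and we give it the number $v$.

The address of $v$ consists of its name and one part for each scale. This part lists the light positions of the locator with their records, followed by the number of the first heavy position, if there is one. For $\theta=1$ the address is determined by the name.

**Depots.** Divide the numbers into groups of

$$g=\big\lceil\min\{\sqrt{n/\theta},\ s\theta\}\big\rceil$$

consecutive numbers. The number of groups is

$$K_0=O\big(\max\{\sqrt{n/\theta},\ n/(s\theta^2)\}\big).$$

The *entry* of a number is the heavy position that carries it, the record of that position, and the number of its successor. Unused numbers have blank entries.

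Every heavy position keeps the $g$ entries of its own group in a directory at its host. We call this its *depot*. The depot is stored on $\theta$ of its clients, using their home walks as the ascents and $\lambda=\lceil g/\theta\rceil$.

The host also takes the pair (scale, group) as a *color*. We apply Lemma 6 to these $K=O(K_0\log n)$ colors.

**Forwarding.** A packet from $u$ to $v$ proceeds as follows.

```
for r = 1, 2, 4, ... do
    P ← the part of the address of v for scale r
    while P ends in a number i do
        search for the color of i at the first scale ≥ (1+β)r
        if nothing is found then continue with the next r
        visit the router found, look i up in its depot, return to u
        replace i in P by its entry
    take the follower walk of scale r behind v, as given by P
    if it ends at the hub of v then descend to v and stop
    else walk back to u
```

The loop ends at the first scale that bounds all finite distances. The hierarchies for the few larger scales are used only for the searches.

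**Lemma 7.** *The scheme has stretch $2^{O(Q^3\log Q)}$.*

*Proof.* One iteration performs at most $\gamma$ searches and depot lookups, and one follower walk. By Lemmas 4–6, its length is at most $\beta^2r$ times a polynomial in $L$, whether it succeeds or not.

Let $r\ge d(u,v)$. Every position on the locator of $v$ is hosted within distance $\beta r$ of $v$, and thus within $(1+\beta)r$ of $u$. The host of the position numbered $i$ has the color of $i$. So the search finds some router of this color, and that router has a depot containing the entry of $i$.

The packet therefore recovers the whole locator, and by Lemma 4 its follower walk ends at the hub of $v$. The lengths of the iterations form a geometric series that stops at some $r<2d(u,v)$. ∎

### 4.3 Memory Size and Update Bounds

*Proof of Theorem 2.* At each scale, a router is a client of at most $\gamma$ positions. So it stores parts of at most $\gamma$ depots, each of size $O(s+b)$. It hosts a small number of positions, and thus has a small number of colors. Together with Lemmas 4 and 6, the table size is $s$ times a small factor.

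An address has $O(1)$ words per scale. The header needs $O(1)$ further words for the locator, the way back and the tunnel stack.

Now consider one event and one scale. Call a position *affected* if it lies on the old or the new successor chain starting at a position whose record changed. Each changed record accounts for at most $2\gamma$ affected positions. Hence, over all scales, at most $\kappa$ positions are affected per event, for some small $\kappa\ge1$ that does not depend on $\theta$.

An unaffected position keeps its clients, and their locators up to that position are unchanged. So it keeps its weight class, its number and the layout of its depot. If it is heavy, its successor is heavy both before and after the event, so its entry is unchanged too.

*Churn.* For an affected position we may have to do three things:

- build or remove its depot, at cost $O(g)$;
- rewrite an entry in the at most $g$ depots of its group, at cost $O(g)$;
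- change a color of its host.

By Lemmas 4 and 6, the churn is $g+K$ times a small factor.

*Renumbering.* Suppose that the address of $v$ changes at this scale. One possibility is that a light position of the old address is affected. That position had at most $\theta-1$ clients, and $v$ was one of them.

Otherwise, all these positions remain light and keep their records. Then the first heavy position must have become light, since it would otherwise keep its number. It is therefore affected, and $v$ is one of its at most $\theta-1$ present clients.

So at most $(\theta-1)\kappa$ addresses change per event. Choose $\theta=1+\lfloor\rho/\kappa\rfloor$. The renumbering rate is then at most $\rho$, and $R/(2\kappa)\le\theta\le n$. Consequently

$$g+K=O\big(\kappa^2\,\Phi(n,s,\rho)\log n\big).$$

All small factors are $O(n^{C/Q})$ for one absolute constant $C$. Taking $Q=\max\{2,\lceil C/\varepsilon\rceil\}$ and applying Lemma 7 completes the proof. ∎

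## 5. Related Works

Static compact routing goes back to Peleg and Upfal [5]. Thorup and Zwick [6] obtained stretch $4k-5$ with tables of size $\tilde O(n^{1/k})$. Abraham, Gavoille and Malkhi [7] obtained stretch $O(k)$ with permanent addresses, and Chechik, Kadria, Lifshitz and Roditty [8] recently improved the constants in both models. In the static case, then, permanent addresses cost only a constant factor in stretch. Theorems 1 and 2 show that in the dynamic case they cost a polynomial factor in churn.

For dynamic networks, Afek, Gafni and Ricklin [9] proved that stretch $S$ can require $\Omega(n/S)$ hop-by-hop messages per change. Corollary 1 shows that such a bound needs networks of large diameter. Korman and Peleg [10] treat weight changes on a fixed topology, at a cost governed by its local density. That parameter is close to $n$ when the diameter is small.

The Bubbles scheme [12] updates few routers per change, but has no stretch guarantee. Efficient dynamic schemes are known for trees [13], and fault-tolerant schemes handle a bounded number of failures in a fixed graph [14].

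Our scheme borrows several ideas. Sparse covers, and searching directories at doubling scales, are due to Awerbuch and Peleg [11, 20]. Replicating address records within color classes comes from Abraham, Gavoille, Malkhi, Nisan and Thorup [15] and from the Disco protocol [16].

Rebuilding levels at geometric periods, promoting the endpoints of changed links to the next level, and stacking overlays to reduce hop counts are techniques from dynamic distance oracles. The closest works are by Forster, Goranci, Nazari and Skarlatos [17], Kyng, Meierhans and Probst Gutenberg [18], and Haeupler, Long and Saranurak [19]. Section 3 is a simple variant of these techniques, made possible because we count table writes and not computation.

Those oracles achieve update time $n^\varepsilon$, but their queries may read any part of a central memory. A packet can read only tables near its source, and Theorem 1 shows that this restriction has a polynomial price.

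The separation of old from recent updates in our lower bound recalls the chronogram method of Fredman and Saks [22]. Hiding a destination among branches that are expensive to search is a known device for static routing with permanent addresses [23]. Lenzen and Patt-Shamir [21] proved a nearly linear bound on the time to construct such tables in a distributed manner. We know of no earlier polynomial lower bound on churn that holds when delivering updates is free of distance and routers may be renumbered.

## 6. Conclusions

Within one router, a forwarding table can be compressed at little cost in update time [1]. Across a network there is a real trade-off, and we have determined it up to a factor $n^\varepsilon$. With permanent addresses, the product of table size and churn must be nearly linear, and no amount of memory brings churn substantially below $\sqrt n$. Renumbering helps, but if it is paid for, the barrier only moves to $n^{1/3}$. A scheme with polylogarithmic churn and stretch must renumber $n/\operatorname{polylog} n$ routers per event. This gives Rekhter's law a quantitative form.

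Several questions remain. We do not know the smallest stretch at which these exponents can be approached, or whether the update bounds can be made worst-case. It is also open whether the controller can be replaced by a protocol in which every router has small memory. Finally, our hard event sequences rearrange the whole network, and it would be useful to know how much better one can do under the milder dynamics and the routing policies of the Internet.

## Appendix

### Proof of Theorem 1

We may assume that $S$ is an integer. All constants in this proof are absolute, and logarithms are binary. Put $\mu=\min\{c,sR\}$. For a sufficiently large constant $C$, let

$$t=40000\,S,\qquad B=\lceil416R\rceil,\qquad M=\lceil Cct\log n\rceil,\qquad N=200\lceil Ct\mu\log n\rceil ,$$

and let $m=MN$. We derive a contradiction from $n\ge2mB$. Since $mB=O(Rc\mu(S\log n)^2)$, this proves the theorem.

**The network.** There are $N$ *gateways*, each joined to one *core* router by its own path of $3S+1$ links. There are $m$ *sites*, each a star of $B$ routers whose center is linked to a gateway. All remaining routers are leaves attached to the core. All weights are $1$.

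*Area* $a$ consists of gateway $a$, the $3S$ inner routers of its path to the core, and the sites linked to it.

**The events.** Once this network is built, we run independent *rounds*. A round chooses a uniformly random map $f$ from sites to gateways. It moves every site $x$ to $f(x)$, inserting the new link before deleting the old one. Write $X_a=f^{-1}(a)$.

The round then makes $\lceil m/t\rceil$ independent *probes*. A probe chooses distinct random gateways $a_0,a_1,\dots,a_t$, links $a_0$ to each of the others, and then deletes these links. The network is always connected and has diameter $O(S)$.

A round has at most $6m$ events. Average over enough rounds to absorb the start-up cost. We find a round with, in expectation, at most $13cm$ words and at most $13Rm$ address changes.

Let $\mathcal H$ be the history before this round, including the shared random string. It determines all tables and addresses at the start of the round, and it is independent of $f$.

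Choose a uniformly random probe of the round, and freeze the network when its $t$ links are present. In expectation, this probe has caused at most $13ct$ words and at most $13Rt$ address changes.

Choose $j\in\{1,\dots,t\}$ uniformly. Put $a=a_j$ and $J=\{a_0,\dots,a_t\}\setminus\{a\}$.

**Test packets.** For every router $v$ in any site, send a *test packet* from gateway $a_0$. Its header is the address that $v$ had at the start of the round. Follow it for at most $3S$ hops. It cannot reach the core, so it stays in the areas $a_0,\dots,a_t$.

Let $q_x$ be the fraction of the routers of site $x$ whose test packets visit gateway $a$, and put

$$Z=\sum_{x\in X_a}q_x .$$

The test packets do not depend on $j$, and each visits at most $3S$ of the gateways $a_1,\dots,a_t$. Hence

$$\mathbb E\sum_x q_x\le 3Sm/t. \tag{1}$$

Area $a$ has $MB$ site routers in expectation, all within distance $3$ of $a_0$. A real packet to any of them arrives within $3S$ hops with probability at least $1/2$, and it must then pass gateway $a$. The real packet equals the test packet unless its destination was renumbered in this round.

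The index $a$ is uniform and independent of everything before the probe. So the expected number of routers of area $a$ renumbered in this round is at most

$$13Rm/N+13Rt\le26RM\le MB/16 .$$

Therefore

$$\mathbb E Z\ge M/2-M/16=7M/16. \tag{2}$$

**A short description of $q$.** Given $\mathcal H$, the vector $q$ is determined by two strings.

- The string $y$ lists $J$, the sets $X_{a'}$ for $a'\in J$, and the tables in the areas of $J$ just before the probe.
- The string $z$ lists $a_0$, $a$, and the words sent during the probe, with their recipients.

Indeed, these give the tables and links of all routers that a test packet can visit before it first enters gateway $a$.

We have $\mathbb E|z|=O(ct\log n)$. The tables in $y$ can be written out in full, which takes $O(tMBs)$ words in expectation. Alternatively, they can be specified by the words that these routers have received since the round began. As $J$ is independent of those words and of $f$, their expected number is at most $13cm\cdot t/N=13ctM$. Using the better of the two encodings gives $\mathbb E|y|=O(tM\mu\log n)$.

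By Markov's inequality and (1), except with probability $3/200$ we have

$$|y|\le\ell_y,\qquad|z|\le\ell_z,\qquad\sum_xq_x\le m/64, \tag{3}$$

where $\ell_y=O(tM\mu\log n)$ and $\ell_z=O(ct\log n)$. The constants here do not depend on $C$.

Put $k=N/200$. For $C$ large enough,

$$\ell_y+1\le kM/32,\qquad \log N+\ell_z+1\le M/32. \tag{4}$$

**A short string exposes few areas.** Fix $\mathcal H$. For arbitrary strings $y,z$, let $q(y,z)\in[0,1]^m$ be the vector that they describe. Set it to zero if the strings are not valid descriptions, or if its sum exceeds $m/64$. Say that $y$ *exposes* an area $e$ if some $z$ with $|z|\le\ell_z$ satisfies

$$\sum_{x\in X_e}q_x(y,z)\ge M/8 .$$

Fix a string $y$, a set $E$ of $k$ areas, and a string $z_e$ for each $e\in E$. For a site $x$, let $\xi_x=q_x(y,z_{f(x)})$ if $f(x)\in E$, and $\xi_x=0$ otherwise. Over the choice of $f$, these variables are independent and lie in $[0,1]$. Their sum has mean at most $km/(64N)=kM/64$. The Chernoff bound gives

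$$\Pr\Big[\sum_x\xi_x\ge kM/8\Big]\le(e/8)^{kM/8}\le2^{-kM/8},$$

where $e$ in this display is the base of the natural logarithm.

By (4), the number of choices of $y$ with $|y|\le\ell_y$, of $E$ and of the strings $z_e$ is at most

$$2^{\ell_y+1}\big(N2^{\ell_z+1}\big)^k\le2^{kM/16}.$$

So, except with probability $2^{-kM/16}\le1/200$, every such $y$ exposes fewer than $k$ areas.

**The contradiction.** The actual string $y$ is determined by $J$ and by what happened before the probe. Given all of this, $a$ is uniform among the $N-t\ge N/2$ areas outside $J$. If $y$ exposes fewer than $k$ areas, it thus exposes $a$ with probability at most $1/100$.

If (3) holds and $a$ is not exposed, then $Z<M/8$. Hence

$$\Pr[Z\ge M/8]\le\frac3{200}+\frac1{200}+\frac1{100}<\frac1{32}.$$

Finally, $Z\le|X_a|$ and $\mathbb E|X_a|^2\le M^2+M\le2M^2$. By the Cauchy–Schwarz inequality,

$$\mathbb EZ\le M/8+\sqrt{2M^2/32}=3M/8 .$$

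This contradicts (2). ∎

### Proof of Corollary 1

**Lower bounds.** A controller can simulate a message-driven protocol. It sends each router the messages and the local events that the router would see, and the table records all of them. If the protocol sends $c'$ words per event, the churn is $c=O(c'+1)$.

A router can change its address only when it sees a message or an event, so $\rho=O(c'+1)$. With permanent addresses, $\rho=0$. Theorem 1 gives $Rc^2=\Omega(n/(S\log n)^2)$ for any table size, and its networks have diameter $O(S)=n^{o(1)}$. Both bounds follow.

**Upper bounds.** Let $D=n^{o(1)}$ bound the hop diameter, and place the controller at a router $z$. Apply Theorem 2 with $(s,\rho)=(\sqrt n,0)$ or $(s,\rho)=(1,n^{1/3})$. The controller sends its words, and the new addresses, by source routes of at most $D$ hops. This multiplies the cost by $O(D^2\log n)=n^{o(1)}$.

It remains to report events to $z$. Every other router keeps a pointer to a neighbor, and these pointers form a tree rooted at $z$. After an event, at least one end of the link still has an intact pointer path to $z$, and it reports along that path. We keep the tree shallow as follows.

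Fix an integer $L$ and put $b=\lceil n^{1/L}\rceil$. Number the events after start-up, and let $p(t)$ be the largest of $1,b,\dots,b^L$ that divides $t$. To *refresh* a router is to set its pointer to its parent in a current breadth-first tree rooted at $z$. At time $0$, and whenever $p(t)=b^L$, we refresh all routers. At any other time $t$ we refresh:

- the router whose pointer link was just deleted, if there is one;
- all routers refreshed strictly between times $t-p(t)$ and $t$;
- all breadth-first ancestors of these routers.

Along a pointer path, the time of the last refresh never decreases. Among routers with the same time, the path follows one breadth-first tree. So the pointers form a tree.

The times in use are obtained from $t$ by repeatedly subtracting $p(\cdot)$, until a multiple of $b^L$ is reached. There are at most $bL+1$ of them, so the depth of the tree is $O(bLD)$.

We claim that if $p(t)=b^i$ with $i<L$, then at most $b^iD^{i+1}$ routers are refreshed at time $t$. The times strictly between $t-p(t)$ and $t$ split into intervals $(\tau-p(\tau),\tau]$ with $p(\tau)<b^i$. Every router refreshed in such an interval is also refreshed at its end $\tau$. By induction, the first two items therefore contribute at most $1+(b^i-1)D^i\le b^iD^i$ routers. Adding ancestors multiplies this by at most $D$, which proves the claim.

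The amortized number of refreshes is thus $O(LD^L)=n^{o(1)}$. Reporting costs $n^{1/L+o(1)}$ words per event, which is within the stated bounds for $L=3$. Applying Theorem 2 with $\varepsilon/2$ absorbs the factors $n^{o(1)}$. ∎
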